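\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{tikz}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{Rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BBY}{\operatorname{BBY}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Or}{\mathsf{O}}
\newcommand{\Su}{\mathsf{S}}

\begin{document}

\title[A short proof of the extended BBY bijection]{A short proof of the extended BBY bijection between orientations and spanning subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

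\begin{abstract}
Backman, Baker, and Yuen attached to a pair of acyclic signatures of a connected graph a bijection between its spanning trees and its compatible orientations. Ding extended it to a bijection between all orientations and all spanning subgraphs, with specializations to forests and to connected subgraphs.

We give a short proof of Ding's theorem. Each edge is assigned a point of the plane, from which one reads both the direction of the edge and whether it belongs to the subgraph. Injectivity then follows from one inner product between the cycle space and the cocycle space. The bijection for trees is not assumed and is obtained along the way. The only outside results used are basic linear algebra of cycles and cocycles, Gordan's theorem, and the matrix-tree theorem. The proof applies unchanged to regular matroids.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction to the main result}
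Throughout, $G$ is a finite connected graph with edge set $E$, possibly with loops and parallel edges. We identify a spanning subgraph with its edge set and write $\mathcal T(G)$ for the set of spanning trees.

Once a reference orientation is fixed, an orientation is a vector $O\in\{\pm1\}^E$, and a directed cycle or a directed cocycle (minimal cut) is a vector in $\{0,\pm1\}^E$. We say that a vector $v$ is \emph{in} $O$ if $v_e\in\{0,O_e\}$ for every edge $e$. In that case \emph{reversing} $v$ produces the orientation $O-2v$. Reversals of directed cycles and cocycles generate an equivalence relation, whose classes are Gioan's \emph{cycle-cocycle reversal classes} \cite{G1}.

A \emph{cycle signature} $\sigma$ contains exactly one of the two directions of each cycle. It is \emph{acyclic} if no nontrivial nonnegative combination of its members is zero. An orientation is \emph{$\sigma$-compatible} if all the directed cycles in it belong to $\sigma$. The same definitions for cocycles give \emph{acyclic cocycle signatures} $\sigma^*$ and \emph{$\sigma^*$-compatible} orientations. An orientation with both properties is \emph{$(\sigma,\sigma^*)$-compatible}. We fix acyclic signatures $\sigma$ and $\sigma^*$ for the whole paper.

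For $T\in\mathcal T(G)$, the orientation $\BBY(T)$ directs each $e\notin T$ as $\sigma$ directs its fundamental cycle, and each $e\in T$ as $\sigma^*$ directs its fundamental cocycle. The following facts are needed to state the main theorem. We will prove them as well.

\begin{proposition}[{\cite{BBY}; see also \cite[Corollary 2.8]{D1}}]\label{tree}
\leavevmode

(1) The map $\BBY$ is a bijection from $\mathcal T(G)$ to the set of $(\sigma,\sigma^*)$-compatible orientations.

(2) The cycle-cocycle reversal class of any orientation $O$ contains exactly one $(\sigma,\sigma^*)$-compatible orientation $O^{cp}$. One can obtain $O$ from $O^{cp}$ by reversing directed cycles $\{C_i\}_{i\in I}$ and directed cocycles $\{C_j^*\}_{j\in J}$ that are in $O^{cp}$ and are pairwise edge-disjoint.
\end{proposition}

\begin{theorem}[{Ding \cite[Theorem 1.2]{D1}}]\label{main}
With the notation of Proposition~\ref{tree}, put
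\[
\varphi(O)=\Bigl(\BBY^{-1}(O^{cp})\cup\bigcup_{i\in I}\supp C_i\Bigr)\setminus\bigcup_{j\in J}\supp C_j^*.
\]

(1) The map $\varphi$ is a bijection from orientations to spanning subgraphs.

(2) It restricts to a bijection from $\sigma$-compatible orientations to spanning forests. For these orientations $I=\emptyset$.

(3) It restricts to a bijection from $\sigma^*$-compatible orientations to connected spanning subgraphs. For these orientations $J=\emptyset$.
\end{theorem}

The proof in \cite{D1} has several layers. It takes the existence and uniqueness of compatible representatives from \cite{BBY}, and the number of reversal classes from \cite{G1,G2}. It proves a strong form of injectivity for $\BBY$ with the 3-painting lemma. It then compares two arbitrary orientations by disposing of six cases, showing that otherwise the same cycles and cocycles were reversed in both, and returning to the statement for trees. We replace all of this by one inner product (Proposition~\ref{separate}) and one count (Lemma~\ref{onto}).

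Ding later generalized the theorem to triangulating signatures and to certain pairs of atlases \cite{D2}, and Backman, Santos, and Yuen generalized Proposition~\ref{tree}(1) to oriented matroids \cite{BSY}. Our argument uses acyclicity and does not cover those generalizations. Bernardi and Fang \cite{BF} recently gave new proofs of the enumerative identities behind Theorem~\ref{main}, by a counting argument on fourientations.

\subsection{Introduction to the idea of the proof with an example}
Both $O$ and $\varphi(O)$ are built from a triple consisting of a tree, a sum $c$ of reversed cycles, and a sum $d$ of reversed cocycles.

\begin{example}\label{triangle}
Let $G$ be a triangle with edges $1,2,3$ and a cyclic reference orientation. Take $\sigma=\{(1,1,1)\}$ and $\sigma^*=\{(1,-1,0),(1,0,-1),(0,1,-1)\}$. There are eight triples. Each orientation and each subgraph occurs once.
\[
\begin{array}{c|c|c|c|c|c}
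T&\BBY(T)&c&d&O&\varphi(O)\\ \hline
\{1,2\}&{+}{+}{+}&0&0&{+}{+}{+}&\{1,2\}\\
&&(1,1,1)&0&{-}{-}{-}&\{1,2,3\}\\ \hline
\{1,3\}&{+}{+}{-}&0&0&{+}{+}{-}&\{1,3\}\\
&&0&(1,0,-1)&{-}{+}{+}&\emptyset\\
&&0&(0,1,-1)&{+}{-}{+}&\{1\}\\ \hline
\{2,3\}&{+}{-}{-}&0&0&{+}{-}{-}&\{2,3\}\\
&&0&(1,-1,0)&{-}{+}{-}&\{3\}\\
&&0&(1,0,-1)&{-}{-}{+}&\{2\}
\end{array}
\]
\end{example}

We encode a triple by a vector $x$ in a fixed translate of the cycle space and a vector $y$ in a fixed translate of the cocycle space. Any two triples then satisfy
\[
\sum_{e\in E}(x_e-x'_e)(y_e-y'_e)=0.
\]
The point $(x_e,y_e)$ lies on one of the four hooks in Figure~\ref{hooks}, according to the direction of $e$ and to whether $e$ is in the subgraph. If the two triples have the same orientation, or the same subgraph, then the picture shows that no term of the sum is positive. So every term vanishes, and this forces the triples to be equal.

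\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.7]
\draw[very thick,->] (0,0)--(1,0)--(1,-0.95);
\draw[very thick,->] (0,0)--(-1,0)--(-1,0.95);
\draw[very thick,dashed,->] (0,0)--(0,1)--(-0.95,1);
\draw[very thick,dashed,->] (0,0)--(0,-1)--(0.95,-1);
\fill (0,0) circle (0.04);
\node[right] at (1.05,-0.4) {$H$: $O_e=+1$, $e\in S$};
\node[left] at (-1.05,0.4) {$-H$: $O_e=-1$, $e\in S$};
\node[right] at (0.05,0.75) {$K$: $O_e=+1$, $e\notin S$};
\node[left] at (-0.05,-0.75) {$-K$: $O_e=-1$, $e\notin S$};
\node[above left] at (-1,1) {\small$(-1,1)$};
\node[below right] at (1,-1) {\small$(1,-1)$};
\end{tikzpicture}
\caption{The four hooks, for an orientation $O$ and its subgraph $S$. Two hooks whose labels differ in exactly one respect form a descending staircase from $(-1,1)$ to $(1,-1)$.}
\label{hooks}
\end{figure}

A vanishing inner product whose terms all have one sign is the classical tool for proving uniqueness in monotone electrical networks; see Duffin \cite{Du} and Minty \cite{Mi}. The closest earlier use is by McDonough \cite[Section 5]{McD}. He shows in this way that parallelepipeds indexed by bases do not overlap modulo the cycle and cocycle lattices, and combines this with the matrix-tree theorem to generalize the BBY bijection. Our treatment of trees follows the same pattern. The new point is the encoding by hooks, which makes the same inner product control Ding's subgraph.

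\subsection{The structure of the paper}
Section~\ref{proof} contains the complete proofs of Proposition~\ref{tree} and Theorem~\ref{main}. Section~\ref{cube} deduces Ding's local bijectivity and his half-open decomposition of the cube. Section~\ref{regular} treats regular matroids.

\section{Proof of the Main Results}\label{proof}

\subsection{Preliminaries}
Let $A$ be the incidence matrix of the reference orientation with one row deleted, and let $r$ be its number of rows. It is totally unimodular of rank $r$. The \emph{cycle space} $V=\ker A$ and the \emph{cocycle space} $W=\im A^{\top}$ are orthogonal complements in $\R^E$. We use four textbook facts \cite{Biggs,Sch}.

\begin{enumerate}
\item[(F1)] The nonzero vectors of minimal support in $V$ (resp.\ $W$) are the nonzero multiples of directed cycles (resp.\ cocycles).
\item[(F2)] Let $T\in\mathcal T(G)$. Write $C(T,e)$, for $e\notin T$, and $C^*(T,e)$, for $e\in T$, for the fundamental cycle and cocycle directed so that the $e$-th entry is $+1$. Every $v\in V$ equals $\sum_{e\notin T}v_eC(T,e)$, and every $w\in W$ equals $\sum_{e\in T}w_eC^*(T,e)$.
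\item[(F3)] (Matrix-tree theorem.) $\det(AA^\top)=|\mathcal T(G)|$.
\item[(F4)] (Gordan's theorem.) If no nontrivial nonnegative combination of finitely many given vectors is zero, then some vector has positive inner product with each of them.
\end{enumerate}

\begin{lemma}\label{basic}
(1) If $v\in V$ and $w\in W$ are in the same orientation, then their supports are disjoint.

(2) A $\{0,\pm1\}$-vector in $V$ (resp.\ $W$) is a sum of edge-disjoint directed cycles (resp.\ cocycles).
\end{lemma}

\begin{proof}
(1) The sum $\sum_e v_ew_e=0$ has no negative term.

(2) Let $v\in V$ be a nonzero $\{0,\pm1\}$-vector. Among the nonzero $u\in V$ whose nonzero entries have the same signs as the corresponding entries of $v$, choose one of minimal support. No nonzero $u'\in V$ has strictly smaller support than $u$, since moving from $u$ along $u'$ or $-u'$ until a coordinate first vanishes would contradict the choice. By (F1), $u$ is a positive multiple of a directed cycle. Subtract this cycle from $v$ and induct. The proof for $W$ is the same.
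\end{proof}

By (F4) and scaling, there are $\alpha,\beta\in\R^E$ with
\[
0<\langle\alpha,C\rangle<1\quad(C\in\sigma),\qquad 0<\langle\beta,C^*\rangle<1\quad(C^*\in\sigma^*).
\]
(Signatures are described by such vectors in \cite{BBY}.) For $T\in\mathcal T(G)$ define $a^T,b^T\in\R^E$ by
\[
a^T_e=\begin{cases}0,&e\in T,\\ \langle\alpha,C(T,e)\rangle,&e\notin T,\end{cases}
\qquad
b^T_e=\begin{cases}\langle\beta,C^*(T,e)\rangle,&e\in T,\\ 0,&e\notin T.\end{cases}
\]
By (F2), $a^T-\alpha$ is orthogonal to $V$ and $b^T-\beta$ is orthogonal to $W$. That is,
\begin{equation}\label{cosets}
a^T\in\alpha+W,\qquad b^T\in\beta+V.
\end{equation}
Write $z^T=\BBY(T)$. By the definition of $\BBY$,
\begin{equation}\label{sign}
a^T_e+b^T_e=t_e\,z^T_e\quad\text{for some }t_e\in(0,1).
\end{equation}

\subsection{Triples and hooks}

\begin{definition}
A \emph{triple} is $\tau=(T,c,d)$, where $T\in\mathcal T(G)$ and both $c\in V$ and $d\in W$ are in $z^T$. By Lemma~\ref{basic}(1), $c$ and $d$ have disjoint supports. The orientation and the subgraph of $\tau$ are
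\[
\Or(\tau)=z^T-2c-2d,\qquad \Su(\tau)=(T\cup\supp c)\setminus\supp d.
\]
We also attach to $\tau$ the vectors
\[
x=b^T-c\in\beta+V,\qquad y=a^T-d\in\alpha+W.
\]
\end{definition}

Let $H$ be the polygonal path $(0,0)\to(1,0)\to(1,-1)$, and let $K$ be the polygonal path $(0,0)\to(0,1)\to(-1,1)$. The four \emph{hooks} are $\pm H$ and $\pm K$.

\begin{lemma}\label{hook}
Let $\tau=(T,c,d)$ be a triple, let $e\in E$, and put $\varepsilon=\Or(\tau)_e$.

(1) The point $(x_e,y_e)$ lies on $\varepsilon H$ if $e\in\Su(\tau)$, and on $\varepsilon K$ if $e\notin\Su(\tau)$.

(2) If $e\in T$, then $x_e\notin\Z$ and $y_e\in\Z$. If $e\notin T$, then $x_e\in\Z$ and $y_e\notin\Z$.
\end{lemma}

\begin{proof}
We have $z^T_e=\varepsilon$ if $c_e=d_e=0$, and $z^T_e=-\varepsilon$ otherwise. With $t=t_e\in(0,1)$ as in \eqref{sign}, the point $(x_e,y_e)$ is therefore given by the following table.
\[
\renewcommand{\arraystretch}{1.25}
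\begin{array}{c|ll|ll}
&\multicolumn{2}{c|}{e\in T}&\multicolumn{2}{c}{e\notin T}\\ \hline
c_e=d_e=0&\varepsilon\,(t,0),&e\in\Su(\tau)&\varepsilon\,(0,t),&e\notin\Su(\tau)\\
c_e=-\varepsilon&\varepsilon\,(1-t,0),&e\in\Su(\tau)&\varepsilon\,(1,-t),&e\in\Su(\tau)\\
d_e=-\varepsilon&\varepsilon\,(-t,1),&e\notin\Su(\tau)&\varepsilon\,(0,1-t),&e\notin\Su(\tau)
\end{array}
\]
Both claims can be read off.
\end{proof}

The next statement is the form for triples of \cite[Proposition 2.14]{D1}.

\begin{proposition}\label{separate}
If $\tau$ and $\tau'$ are distinct triples, then some edge $e$ satisfies both $\Or(\tau)_e\ne\Or(\tau')_e$ and $e\in\Su(\tau)\bigtriangleup\Su(\tau')$. In particular, the maps $\Or$ and $\Su$ are injective.
\end{proposition}

\begin{proof}
Suppose that $\tau=(T,c,d)$ and $\tau'=(T',c',d')$ have no such edge. We show that $\tau=\tau'$.

Starting from the origin, the hooks $H$ and $-K$ move only right and down, while $-H$ and $K$ move only left and up. Changing only the sign of a hook, or only its letter, takes a hook of one kind to a hook of the other kind. By Lemma~\ref{hook}(1), the points $(x_e,y_e)$ and $(x'_e,y'_e)$ thus lie on a single hook, or on two hooks of different kinds. In either case they lie on a path that can be traversed moving only right and down. Hence
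\[
(x_e-x'_e)(y_e-y'_e)\le0\qquad\text{for every }e\in E.
\]
Since $x-x'\in V$ and $y-y'\in W$, these products sum to zero, so all of them vanish. By Lemma~\ref{hook}(2), both factors are nonzero when $e\in T\bigtriangleup T'$. Therefore $T=T'$.

Now $c,c',d,d'$ are all in $z^T$, so the supports of $c,c'$ are disjoint from those of $d,d'$. An edge $e\notin T$ with $c_e\neq c'_e$ would be reversed and added to $T$ by one triple, and left untouched by the other. We assumed that no such edge exists. So $c$ and $c'$ agree outside $T$, and $c=c'$ by (F2). Likewise, an edge $e\in T$ with $d_e\ne d'_e$ would be reversed and deleted by one triple, and left untouched by the other. So $d$ and $d'$ agree on $T$, and $d=d'$.
\end{proof}

\begin{example}
In Example~\ref{triangle}, take $\alpha=(\frac12,0,0)$ and $\beta=(\frac23,\frac13,0)$. The second triple has $x=(-\frac13,-\frac23,-1)$ and $y=(0,0,\frac12)$. The third has $x'=(\frac13,0,-\frac13)$ and $y'=(0,\frac12,0)$. The three products are $0,\frac13,-\frac13$. The positive one occurs at edge $2$, where the two orientations differ and the two subgraphs differ.
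\end{example}

\subsection{Proofs of Proposition~\ref{tree} and Theorem~\ref{main}}
Let $\Lambda=(V\cap\Z^E)+(W\cap\Z^E)$. Call orientations $O$ and $O'$ \emph{congruent} if $\frac12(O-O')\in\Lambda$.

\begin{lemma}\label{onto}
The orientations $z^T$, $T\in\mathcal T(G)$, are pairwise incongruent. The map $\Or$ is a bijection from triples to orientations, and the map $\Su$ is a bijection from triples to spanning subgraphs.
\end{lemma}

\begin{proof}
We first show that an orientation $O$ congruent to $z^T$ equals $\Or(T,c,d)$ for some triple $(T,c,d)$. Write $\frac12(z^T-O)=c+d$ with integer vectors $c\in V$ and $d\in W$. Since $c_e+d_e\in\{0,z^T_e\}$, the integers $c_e$ and $d_e$ cannot be both positive or both negative. So $\sum_ec_ed_e=0$ has no positive term, and $c_ed_e=0$ for all $e$. Hence $c$ and $d$ are in $z^T$, as required.

In particular, if $z^{T'}$ is congruent to $z^T$, then $\Or(T',0,0)=\Or(T,c,d)$ for some triple, and $T'=T$ by Proposition~\ref{separate}.

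On the other hand, there are at most $|\mathcal T(G)|$ congruence classes. Indeed, if $u\in\Z^E$ and $Au=AA^\top m$ with $m\in\Z^r$, then $u=(u-A^\top m)+A^\top m\in\Lambda$. So $\Lambda$ contains the kernel of the map $\Z^E\to\Z^r/AA^\top\Z^r$ induced by $A$, and the target has order $\det(AA^\top)=|\mathcal T(G)|$.

Thus every orientation is congruent to some $z^T$, and $\Or$ is surjective. As $\Or$ is injective, there are exactly $2^{|E|}$ triples. The injective map $\Su$ is then bijective too.
\end{proof}

\begin{lemma}\label{special}
Let $\tau=(T,c,d)$ be a triple.

(1) $\Or(\tau)$ is $\sigma$-compatible $\iff c=0\iff\Su(\tau)$ is a forest.

(2) $\Or(\tau)$ is $\sigma^*$-compatible $\iff d=0\iff\Su(\tau)$ is connected.
\end{lemma}

\begin{proof}
(1) Every directed cycle $C$ in $z^T$ belongs to $\sigma$. Indeed, $C$ has an edge outside $T$, so \eqref{cosets} and \eqref{sign} give $\langle\alpha,C\rangle=\langle a^T,C\rangle>0$.

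Suppose $c=0$. Then $\Su(\tau)\subseteq T$ is a forest. As $-d$ is in $\Or(\tau)$, any directed cycle in $\Or(\tau)$ avoids $\supp d$ by Lemma~\ref{basic}(1). It is therefore in $z^T$, and so belongs to $\sigma$.

Suppose $c\neq0$, and let $C$ be one of the directed cycles into which Lemma~\ref{basic}(2) splits $c$. Then $\Su(\tau)$ contains the cycle $\supp C$. Also $C$ is in $z^T$, so $C\in\sigma$, while $-C$ is in $\Or(\tau)$. Thus $\Or(\tau)$ is not $\sigma$-compatible.

(2) The first equivalence follows in the same way, with $\beta$ and $b^T$ in place of $\alpha$ and $a^T$. If $d=0$, then $\Su(\tau)\supseteq T$ is connected. If $d\ne0$, then $\Su(\tau)$ is disjoint from a cocycle and is disconnected.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{tree}]
By Lemmas~\ref{onto} and~\ref{special}, the $(\sigma,\sigma^*)$-compatible orientations are exactly the $\Or(T,0,0)=z^T$, and these are distinct. This is (1).

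Every orientation has the form $\Or(T,c,d)$. By Lemma~\ref{basic}, it arises from $z^T$ by reversing pairwise edge-disjoint directed cycles and cocycles. Reversals preserve congruence classes, so its reversal class contains no other $z^{T'}$. This is (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Given $O$ and the data of Proposition~\ref{tree}(2), put
\[
\tau=\Bigl(\BBY^{-1}(O^{cp}),\ \sum_{i\in I}C_i,\ \sum_{j\in J}C_j^*\Bigr).
\]
This is a triple with $\Or(\tau)=O$ and $\Su(\tau)=\varphi(O)$. Hence $\varphi=\Su\circ\Or^{-1}$. In particular, $\varphi$ does not depend on the choice of the $C_i$ and $C_j^*$. Part (1) follows from Lemma~\ref{onto}, and parts (2) and (3) follow from Lemma~\ref{special}.
\end{proof}

\section{A geometric interpretation of the main theorem}\label{cube}

Proposition~\ref{separate} also gives the two refinements of Theorem~\ref{main} in \cite[Proposition 2.17 and Theorem 4.8]{D1}. For an orientation $O$, define the half-open cell
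\[
Q(O)=\{u\in[-1,1]^E:\ u_e=O_e\text{ for }e\notin\varphi(O),\ \ u_e\neq-O_e\text{ for }e\in\varphi(O)\}.
\]

\begin{corollary}
(1) For each $P\subseteq E$, the map $O\mapsto(O|_P,\varphi(O)\setminus P)$ is a bijection from $\{\pm1\}^E$ to $\{\pm1\}^P\times2^{E\setminus P}$.

(2) The cells $Q(O)$ partition the cube $[-1,1]^E$.
\end{corollary}

\begin{proof}
For $O\neq O'$, Proposition~\ref{separate} gives an edge $e\in\varphi(O)\bigtriangleup\varphi(O')$ with $O_e\ne O'_e$. Whether or not $e\in P$, this edge distinguishes the images of $O$ and $O'$ in (1). Both sets have size $2^{|E|}$, so (1) follows.

The $e$-th coordinate also shows that $Q(O)\cap Q(O')=\emptyset$. The cell $Q(O)$ is a union of $2^{|\varphi(O)|}$ relatively open faces of the cube. So the cells cover $\sum_{S\subseteq E}2^{|S|}=3^{|E|}$ relatively open faces, which is all of them.
\end{proof}

\begin{Rem}
The property of $\varphi$ used here is the condition by which Szab\'o and Welzl \cite{SzW} characterize the outmaps of unique sink orientations of a cube.
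\end{Rem}

\section{Generalization to Regular Matroids}\label{regular}

Let $M$ be a regular matroid on $E$, represented by a totally unimodular matrix $A$ of full row rank. Its signed circuits and signed cocircuits are the $\{0,\pm1\}$-vectors of minimal nonempty support in $V=\ker A$ and $W=\im A^\top$. Signatures, compatible orientations, reversals, and the maps $\BBY$ and $\varphi$ are defined as before, with bases in place of spanning trees.

\begin{theorem}[{\cite[Proposition 5.1 and Theorem 5.2]{D1}}]
Proposition~\ref{tree} and Theorem~\ref{main} hold for any pair of acyclic signatures of $M$, with subsets of $E$, independent sets, and spanning sets in place of spanning subgraphs, forests, and connected spanning subgraphs.
\end{theorem}

\begin{proof}
Facts (F1) and (F2) hold for every totally unimodular matrix, by Cramer's rule. Fact (F3) follows from the Cauchy--Binet formula, since the maximal minors of $A$ are $\pm1$ on bases and $0$ elsewhere. Fact (F4) does not involve $M$. Apart from these, Section~\ref{proof} uses only that a set is independent if and only if it contains no circuit, and spanning if and only if it meets every cocircuit. So the proofs apply word for word.
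\end{proof}

\end{document}
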